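\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{\textbf{Rationalizable Implementation of Social Choice Functions: Arbitrary Domains and Information Structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the rationalizably implementable social choice functions for any set of agents, any set of states, and any information structure with countably supported beliefs. Neither responsiveness nor a no-worst-alternative condition is imposed. In finite environments, our condition can be checked in polynomial time for a fixed number of agents, and checking it is coNP-complete in general.
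\end{abstract}

\section{Introduction}

Which social goals can a designer reach if she may assume only common belief in rationality? For agents who know the state, this question was posed by Bergemann, Morris and Tercieux \cite{bmt} (hereafter, BMT). Xiong \cite[Theorem 3]{x} answered it: a social choice function (hereafter, SCF) is rationalizably implementable exactly when it satisfies strict event monotonicity$^{**}$.\footnote{We follow the numbering of the arXiv version of \cite{x}.} His answer rests on three assumptions.
\begin{itemize}
\item Information is complete.
\item There are finitely many states and countably many outcomes.
\item There are finitely many agents, and at least three.
\end{itemize}

Jain, Korpela and Lombardi \cite{jkl1,jkl2} cover two agents and give an iterative condition, still under complete information. Under incomplete information, Oury and Tercieux \cite{ot} study interim rationalizable monotonicity (IRM). Kunimoto, Saran and Serrano \cite{kss} (hereafter, KSS) show that a weaker axiom, weak IRM, is necessary, and that it is sufficient together with a no-worst-rule condition. Jain and Lombardi \cite{jl} and Jain, Lombardi and Penta \cite{jlp} obtain exact characterizations for mechanisms that meet a further requirement, such as having a pure equilibrium. These interim axioms concern an SCF with a single outcome at \emph{every} profile of types. When some profiles cannot occur, as under complete information, asking for a single outcome there loses generality (Section \ref{sec:ex1}).

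We drop all three assumptions. Theorem \ref{th:main} shows that one axiom, \emph{tolerance monotonicity}, is necessary and sufficient. Its setting includes both complete information and product type spaces, and it has three consequences.

First, under complete information with three or more agents, Xiong's axiom remains necessary and sufficient for arbitrary sets of states and agents (Theorem \ref{th:complete}). Second, on a product type space, weak IRM suffices without any no-worst-rule condition (Proposition \ref{pr:product}). Third, the object whose existence our axiom asserts can be constructed, and this determines the complexity of implementability (Theorem \ref{th:check}).

Two restrictions remain. Outcomes form a separable metric space on which utilities are continuous, and Section \ref{sec:ex2} shows that Theorem \ref{th:complete} fails without this. Also, beliefs and conjectures have countable support, which is automatic in the model of \cite{x}. We do not treat nonatomic beliefs.

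Section \ref{sec:model} sets up the model, Section \ref{sec:ex} gives examples, and Section \ref{sec:ill} explains the mechanism. Section \ref{sec:main} contains the characterization, and Sections \ref{sec:special} and \ref{sec:check} draw its consequences. The remaining proofs are in the Appendix.

\section{Model}\label{sec:model}

An environment is a tuple
\[
\left\langle \I,\ \Theta,\ Z,\ f:\Theta\to Y,\ (u_i,T_i,\pi_i)_{i\in\I}\right\rangle .
\]
Here $\I$ is any set of at least two agents, $\Theta$ is any nonempty set of states, and $Z$ is a separable metric space of outcomes. The set $Y$ of Borel lotteries on $Z$ carries the weak topology, which is separable and metrizable. Each $u_i(\cdot,\theta)$ is bounded and continuous on $Z$, and extends to $Y$ by expectation. We write $\Delta(X)$ for the countably supported distributions on $X$.

Agent $i$'s information is a partition $T_i$ of $\Theta$. Its cells are his \emph{types}, and $t_i(\theta)$ is the type containing $\theta$. Type $t$ has a belief $\pi_i(\cdot|t)\in\Delta(t)$ with
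\begin{equation}\label{eq:int}
\sum_\theta\pi_i(\theta|t)\sup_{z\in Z}|u_i(z,\theta)|<\infty .
\end{equation}
We assume neither a common prior nor full support. Let
\[
U_i(t)=\sum_\theta\pi_i(\theta|t)\,u_i(f(\theta),\theta).
\]

For a family of sets $S=(S_i(t))_{i\in\I,\,t\in T_i}$, write $S_i(\theta)=S_i(t_i(\theta))$, $S(\theta)=\prod_iS_i(\theta)$ and $S_{-i}(\theta)=\prod_{j\ne i}S_j(\theta)$. Families are ordered by componentwise inclusion. A \emph{conjecture of $t\in T_i$ over $S$} is a countably supported distribution $\lambda$ on pairs $(\theta,s_{-i})$ with $s_{-i}\in S_{-i}(\theta)$, whose first marginal is $\pi_i(\cdot|t)$. If $x$ assigns a lottery to each $s_{-i}$, put
\[
v^\lambda_{s_{-i}}(y)=\sum_\theta\lambda(\theta,s_{-i})\,u_i(y,\theta),
\qquad
V_i(x,\lambda)=\sum_{s_{-i}}v^\lambda_{s_{-i}}\big(x(s_{-i})\big).
\]
By (\ref{eq:int}), these sums converge absolutely and uniformly. In particular, each $v^\lambda_{s_{-i}}$ is a bounded continuous expected utility.

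A mechanism $\M=\langle (M_i)_{i\in\I},g\rangle$ consists of nonempty message sets and a map $g:\prod_iM_i\to Y$. A family $S$ with $S_i(t)\subset M_i$ has the \emph{best-reply property} if every $m_i\in S_i(t)$ maximizes $V_i(g(m_i,\cdot),\lambda)$ over $M_i$ for some conjecture $\lambda$ of $t$ over $S$. The union $S^\M$ of all such families has this property, and it contains every best reply to a conjecture over itself. Its elements are the \emph{rationalizable} messages. This is the fixed-point form of interim correlated rationalizability \cite{dfm}.

\begin{define}
An SCF $f$ is rationalizably implementable if some mechanism $\M$ satisfies $g[S^\M(\theta)]=\{f(\theta)\}$ for every $\theta\in\Theta$.
\end{define}

Information is \emph{complete} if all types are singletons. The definitions then become those of \cite{x}, except that we allow uncountable message sets. Theorem \ref{th:main} shows that this makes no difference in his setting.

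\section{Motivating examples}\label{sec:ex}

Throughout, $\one_z$ denotes the indicator function of the outcome $z$.

\subsection{Violation of complete information}\label{sec:ex1}

Agent 1 has types $p,q$, and agent 2 has types $A,B,C,D$. The states are the seven pairs other than $(q,C)$, with a uniform prior. Let $Z=\{a,b,c,d\}$. The table gives $f$, with each type's utility in parentheses.
\[
\begin{array}{|c|c|c|c|c|}\hline
 & A\ (\one_a-\one_d) & B\ (\one_b-\one_d) & C\ (\one_c-\one_d) & D\ (\one_d)\\ \hline
p\ (\one_c+\one_d) & c & c & c & d\\ \hline
q\ (-\one_c) & a & b & & d\\ \hline
\end{array}
\]
Let agent 2 name $a$, $b$ or $d$, while agent 1 says whether a choice of $a$ or $b$ is to be replaced by $c$. After one round of deletion, type $D$ names $d$ and no other type does. After two rounds, $p$ replaces and $q$ does not. After three, $A$ names $a$ and $B$ names $b$. So $f$ is implementable.

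Now let $S=S^\M$ for \emph{any} implementing mechanism. Type $C$ is sure that he faces $p$. Against $S_1(p)$, the messages of $A$ and $B$ give $c$, just as his own do. Against $S_1(q)$, the messages of $A$ and $B$ give different outcomes. Hence
\[
S_2(A)\cup S_2(B)\subset S_2(C),\qquad S_2(A)\cap S_2(B)=\varnothing .
\]
Thus $S(p,A)\subsetneq S(p,C)$. Under complete information, such strict nesting is impossible \cite[Lemma 1]{x}, and Xiong's partition of the states relies on this. Moreover, both $a$ and $b$ arise at the missing profile $(q,C)$. So no extension of $f$ to all eight profiles is implementable with these beliefs.

\subsection{Violation of separability}\label{sec:ex2}

Let information be complete, with $\I=\{1,2,3\}$, $Z=\{a,b\}\cup[0,1]$ and $\Theta=\{1,2\}\times[0,1]$. Let $f(1,w)=a$ and $f(2,w)=b$. At $(k,w)$, agent $k$ has utility $\one_{f(k,w)}$, and the other two have utility $-\one_w$. With the discrete metric, utilities are continuous but $Z$ is not separable. With the usual metric, $Z$ is compact but utilities are not continuous.

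The SCF never selects a worst outcome of any agent. Agent 2 ranks $\frac12b+\frac12w$ strictly below $a$ at $(1,w)$, and strictly above $a$ at every $(2,w')$. The symmetric statement holds for agent 1. Hence Xiong's axiom (Definition \ref{def:x} below) holds for the partition induced by $f$.

Suppose that $\M$ implements $f$. Pick $m_1$ rationalizable at $(1,0)$, $m_2$ rationalizable at $(2,0)$, and any $m_3$. Take countable sets $N_i\ni m_i$ that contain all messages in the supports of conjectures rationalizing $m_1$ and $m_2$. A lottery has countably many atoms, so some $w$ is an atom of no lottery in $g(N_1\times N_2\times N_3)$. At $(1,w)$, agents 2 and 3 get their highest utility on this whole product. Therefore $\{m_1\}\times N_2\times N_3$ has the best-reply property there, and $g(m)=a$. The same argument at $(2,w)$ gives $g(m)=b$, a contradiction.

\section{Illustration of the canonical mechanism}\label{sec:ill}

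Each agent either names a state or files a challenge. The designer sums up a message by a \emph{report} in
\[
R=\Theta\cup\{*\},
\]
where $*$ stands for any challenge. Let $[\theta]$ be the profile in which all opponents of a given agent report $\theta$. The \emph{truthful conjecture} $\psi_i^t$ of $t\in T_i$ gives probability $\pi_i(\theta|t)$ to $(\theta,[\theta])$. The opponents need not know $\theta$, since conjectures may correlate messages with the state. As in KSS, the opponents' reports thus name the challenger's type.

In place of a partition, the designer fixes for each type a set of reports that she tolerates. She selects $f(\theta)$ when all reports are tolerated at $\theta$. Tolerating $*$ amounts to ignoring the type, as Xiong does with inactive agents. At any other profile, the winner of an integer game applies a blocking plan. As in BMT, the plan is mixed with a penalty lottery whose weight falls as the integer rises.

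One difficulty is new. Challenges can be rationalizable, and an opponent's challenge may carry information about the state. An agent may then prefer to \emph{lose} the integer game. We therefore let a challenge depend on the opponents' challenges themselves, so that an agent can approximate by winning whatever he would get by losing.

\section{How to deal with violation of complete information?}\label{sec:main}

\subsection{A summary of the full characterization}

A \emph{deception} is a family $\beta=(\beta_i(t))$ of subsets of $R$.

\begin{define}[tolerance]
A tolerance is a deception $\alpha$ such that, for all $i$ and $t\in T_i$,
\[
t\subset\alpha_i(t),\qquad\text{and}\qquad *\in\alpha_i(t)\ \Longrightarrow\ \alpha_i(t)=R .
\]
It is consistent if $\alpha(\theta)\cap\alpha(\theta')\neq\varnothing$ implies $f(\theta)=f(\theta')$.
\end{define}

Fix a consistent tolerance $\alpha$. A profile $r\in R^\I$ is an \emph{agreement} if $r\in\alpha(\theta)$ for some $\theta$, and we then put $f_\alpha(r)=f(\theta)$. Other profiles are \emph{disagreements}. If $(*,r_{-i})$ is an agreement, then so is every $(r_i,r_{-i})$, with the same outcome.

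A \emph{blocking plan} of agent $i$ is a map $y:R^{\I\setminus\{i\}}\to Y$ such that
\begin{align}
y(r_{-i})&=f_\alpha(*,r_{-i}) &&\text{whenever $(*,r_{-i})$ is an agreement,}\label{eq:b1}\\
V_i(y,\psi_i^t)&\le U_i(t) &&\text{for every } t\in T_i.\label{eq:b2}
\end{align}
So a plan has no effect where $i$ is ignored, and it is unprofitable against truthful opponents. Let $D_i$ be the set of these plans.

Given a conjecture $\psi$ about reports, the \emph{guarantee} of $r_i$ is its payoff if every disagreement is resolved as badly as possible:
\[
G_i(r_i,\psi)=
\sum_{r_{-i}:\ r\text{ agreement}}v^\psi_{r_{-i}}\big(f_\alpha(r)\big)
+\sum_{r_{-i}:\ r\text{ disagreement}}\ \inf_{z\in Z}v^\psi_{r_{-i}}(z),
\]
where $r=(r_i,r_{-i})$. The report $r_i$ is \emph{unblocked for $t$ over $\beta$} if some conjecture $\psi$ of $t$ over $\beta$ satisfies
\begin{equation}\label{eq:unb}
G_i(r_i,\psi)\ge V_i(y,\psi)\qquad\text{for all } y\in D_i .
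\end{equation}
A deception $\beta$ is \emph{self-sustaining} if, for all $i$ and $t$, every report in $\beta_i(t)$ is unblocked for $t$ over $\beta$.

\begin{define}[tolerance monotonicity]\label{def:tm}
An SCF $f$ satisfies tolerance monotonicity if there is a consistent tolerance $\alpha$ with the following properties.
\begin{enumerate}
\item Every self-sustaining deception is contained in $\alpha$.
\item If $|\I|=2$, some $e:\Theta^2\to Y$ equals $f_\alpha$ on agreements and satisfies
\begin{equation}\label{eq:two}
V_i(e(r_i,\cdot),\psi_i^t)<U_i(t)\qquad\text{for all } i,\ t\in T_i,\ r_i\in\Theta\setminus\alpha_i(t).
\end{equation}
\end{enumerate}
\end{define}

Part 2 is void with three or more agents. With two, the designer cannot tell who has deviated and must deter both at once, as in \cite{mr,ds,jkl2}.

\begin{theo}\label{th:main}
An SCF is rationalizably implementable if and only if it satisfies tolerance monotonicity. When $\I$ is finite and $\Theta$ is countable, the implementing mechanism can be taken to have countable message sets.
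\end{theo}

The ``only if'' part is proved below and the ``if'' part in Appendix \ref{app:if}. We first record a useful fact.

\begin{lemma}\label{lem:gamma}
For each consistent tolerance $\alpha$, there is a largest self-sustaining deception $\Gamma(\alpha)$. It is a tolerance containing $\alpha$, and it is increasing in $\alpha$.
\end{lemma}

\noindent\textbf{Proof.} Unions of self-sustaining deceptions are self-sustaining. If $r_i\in\alpha_i(t)$, then $G_i(r_i,\psi_i^t)=U_i(t)$, so $\alpha$ is self-sustaining by (\ref{eq:b2}). Since $G_i(r_i,\psi)\ge G_i(*,\psi)$, all reports are unblocked whenever $*$ is. Finally, passing to a larger consistent tolerance raises every $G_i$ and shrinks every $D_i$.\done

\subsection{The proof of the ``only if'' part of Theorem \ref{th:main}}\label{sec:onlyif}

Let $\M$ implement $f$, and write $S=S^\M$. For each $i$ and $t\in T_i$, fix a conjecture $\lambda_i^t$ over $S$ to which some element of $S_i(t)$ is a best reply. All elements of $S_i(t)$ earn $U_i(t)$ against it, and all best replies to it lie in $S_i(t)$. Hence
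\begin{equation}\label{eq:anchor}
V_i(g(m_i,\cdot),\lambda_i^t)\le U_i(t),\quad\text{with equality if and only if } m_i\in S_i(t).
\end{equation}
Let $\sigma_i(\theta)\in\Delta(S_{-i}(\theta))$ be the conditional of $\lambda_i^{t_i(\theta)}$ given $\theta$. If $\theta$ has probability zero, take any element of $\Delta(S_{-i}(\theta))$.

\medskip\noindent\textbf{The tolerance.} Let $N_i(*)=M_i$. Let $N_i(\theta)$ be the set of messages of $i$ that occur in the support of $\sigma_j(\theta)$ for some $j\ne i$. Then $\varnothing\ne N_i(\theta)\subset S_i(\theta)$, and so
\[
\alpha_i(t)=\{r_i\in R: N_i(r_i)\subset S_i(t)\}
\]
defines a tolerance. If $r\in\alpha(\theta)$, then $g$ equals $f(\theta)$ on the nonempty set $\prod_iN_i(r_i)$. Thus $\alpha$ is consistent.

\medskip\noindent\textbf{Part 1.} For each $r_{-i}$, choose $\tau_i(r_{-i})\in\Delta(\prod_{j\neq i}N_j(r_j))$, with $\tau_i([\theta])=\sigma_i(\theta)$. For $m_i\in M_i$, define
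\[
y^{m_i}(r_{-i})=g(m_i,\tau_i(r_{-i})).
\]
If $m_i\in N_i(r_i)$ and $(r_i,r_{-i})$ is an agreement, then $y^{m_i}(r_{-i})=f_\alpha(r_i,r_{-i})$. Taking $r_i=*$ gives (\ref{eq:b1}), and (\ref{eq:anchor}) gives (\ref{eq:b2}). So $y^{m_i}\in D_i$ for every $m_i$.

Let $\beta$ be self-sustaining, and put $S'_i(t)=\bigcup_{r_i\in\beta_i(t)}N_i(r_i)$. Take $r_i\in\beta_i(t)$, $m_i\in N_i(r_i)$, and $\psi$ as in (\ref{eq:unb}). Draw $(\theta,r_{-i})$ from $\psi$, and then $m_{-i}$ from $\tau_i(r_{-i})$. This defines a conjecture $\lambda$ of $t$ over $S'$. For every $m_i'\in M_i$,
\[
V_i(g(m_i,\cdot),\lambda)=V_i(y^{m_i},\psi)\ge G_i(r_i,\psi)\ge V_i(y^{m_i'},\psi)=V_i(g(m_i',\cdot),\lambda).
\]
Hence $S'$ has the best-reply property. It follows that $S'\subset S$, which means $\beta\subset\alpha$.

\medskip\noindent\textbf{Part 2.} If $\I=\{1,2\}$, let $e(r_1,r_2)=g(\sigma_2(r_1),\sigma_1(r_2))$, with the two messages drawn independently. The support of $\sigma_j(r_i)$ is exactly $N_i(r_i)$, so $e=f_\alpha$ on agreements. If $r_i\notin\alpha_i(t)$, this support contains a message outside $S_i(t)$. Averaging (\ref{eq:anchor}) over $\sigma_j(r_i)$ then gives (\ref{eq:two}).\done

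\section{How does the axiom relate to earlier ones?}\label{sec:special}

\subsection{Complete information on arbitrary domains}

Following \cite{x}, let $\I^\theta$ be the set of agents for whom $f(\theta)$ is not a worst lottery at $\theta$, and let $\I^E=\bigcap_{\theta\in E}\I^\theta$. Define
\begin{align*}
L_i(\theta)&=\{y\in Y:u_i(y,\theta)\le u_i(f(\theta),\theta)\},\\
W_i(\theta,\theta')&=\{y\in Y:u_i(y,\theta')>u_i(f(\theta),\theta')\},
\end{align*}
and define $L_i^\circ(\theta)$ like $L_i(\theta)$ with a strict inequality. Xiong's axiom reads as follows.

\begin{define}[strict event monotonicity$^{**}$]\label{def:x}
There is a partition $\PP$ of $\Theta$, with $f$ constant on its cells, such that the following hold for every $\theta'$.
\begin{enumerate}
\item[(X1)] For each nonempty union of cells $E\ne\PP(\theta')$, there are a cell $C\subset E$ and an agent $i\in\I^E$ with $L_i^\circ(\theta)\cap W_i(\theta,\theta')\ne\varnothing$ for all $\theta\in C$.
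\item[(X2)] If $\I^{\PP(\theta)}=\{i\}$ and $\PP(\theta)\ne\PP(\theta')$, then $L_i(\theta'')\cap W_i(\theta,\theta')\neq\varnothing$ for all $\theta''$.
\end{enumerate}
\end{define}

\begin{theo}\label{th:complete}
Let information be complete and $|\I|\ge3$, with $\I$ and $\Theta$ of any cardinality. An SCF is rationalizably implementable if and only if it satisfies strict event monotonicity$^{**}$.
\end{theo}

The proof is in Appendix \ref{app:complete}. Together with the last sentence of Theorem \ref{th:main}, this contains \cite[Theorem 3]{x}.

\subsection{Product type spaces}

Let $\I$ be finite and $\Theta=\prod_iT_i$, where agent $i$ observes the coordinate $\theta_i$. For $s,t\in T_i$, write $s\sim t$ if $f(s,\cdot)=f(t,\cdot)$. Consider families $\gamma$ with $t\in\gamma_i(t)\subset T_i$. Call $(i,t,s)$ a \emph{lie} of $\gamma$ if $s\in\gamma_i(t)$ and $s\not\sim t$.

\begin{define}[weak IRM]
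Every $\gamma$ that has a lie has a lie $(i,t,s)$ with the following property. For each $\mu\in\Delta(\Theta\times\Theta)$ with first marginal $\pi_i(\cdot|t)$, supported on pairs $(\theta,\tilde\theta)$ with $\tilde\theta_{-i}\in\gamma_{-i}(\theta)$, some $f':\Theta\to Y$ satisfies
\begin{gather}
\sum_\theta\pi_i(\theta|t')\,u_i(f'(\theta),\theta)\le U_i(t')\quad\text{for all }t'\in T_i,\label{eq:k1}\\
\sum_{\theta,\tilde\theta}\mu(\theta,\tilde\theta)\big[u_i(f'(\tilde\theta),\theta)-u_i(f(s,\tilde\theta_{-i}),\theta)\big]>0.\label{eq:k2}
\end{gather}
\end{define}

KSS require (\ref{eq:k1}) to be strict unless $f'(t',\cdot)=f(t',\cdot)$, so their axiom implies this one. They prove their axiom necessary. The next result, proved in Appendix \ref{app:product}, therefore makes it a full characterization in their setting.

\begin{prop}\label{pr:product}
On a product type space, every SCF satisfying weak IRM is rationalizably implementable.
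\end{prop}

\section{How to check the axiom?}\label{sec:check}

There is no need to search over tolerances. Define a map $\Phi$ on tolerances as follows.
\begin{itemize}
\item If $\alpha$ is inconsistent, every component of $\Phi(\alpha)$ is $R$.
\item If $\alpha$ is consistent and $|\I|\ge3$, then $\Phi(\alpha)=\Gamma(\alpha)$.
\item If $\alpha$ is consistent and $|\I|=2$, call $e:\Theta^2\to Y$ a \emph{weak punishment} if it equals $f_\alpha$ on agreements and satisfies (\ref{eq:two}) with $\le$. Then $\Phi(\alpha)_i(t)$ consists of $\Gamma(\alpha)_i(t)$ and all $r_i\in\Theta$ for which no weak punishment has $V_i(e(r_i,\cdot),\psi_i^t)<U_i(t)$.
\end{itemize}
Tolerances form a complete lattice. A larger tolerance has fewer weak punishments, so $\Phi$ is increasing by Lemma \ref{lem:gamma}. By Tarski's theorem it has a least fixed point $\alpha^*$. This is reached by iterating $\Phi$, transfinitely if necessary, from $\alpha^0_i(t)=t$. The idea of building the required object by iteration comes from \cite{jkl1,jkl2}.

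\begin{theo}\label{th:check}
An SCF is rationalizably implementable if and only if $\alpha^*$ is consistent. For finite $\I$, $\Theta$ and $Z$, listed explicitly and with rational data, deciding implementability
\begin{enumerate}
\item[(a)] takes polynomial time if $|\I|$ is fixed or information is complete;
\item[(b)] is coNP-complete in general.
\end{enumerate}
\end{theo}

The proof is in Appendix \ref{app:check}. Thus, unless P${}={}$NP, no characterization for general information structures can be as easy to check as Xiong's.

\appendix
\section{Proofs}

\subsection{Two useful lemmas}

Let $\bar y=\sum_{n\ge1}2^{-n}z_n$ for a dense sequence $(z_n)$ in $Z$. Call a lottery \emph{interior} if it has the form $\varepsilon\bar y+(1-\varepsilon)y$ with $y\in Y$ and $0<\varepsilon\le1$. If $v$ is a nonconstant bounded continuous expected utility, then
\begin{equation}\label{eq:interior}
\inf v<v(y)<\sup v\qquad\text{for every interior } y .
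\end{equation}

The \emph{line} indexed by $(i,t,r_i)$ consists of the profiles $(r_i,[\theta])$ with $\pi_i(\theta|t)>0$. A profile lies on at most one line of each agent.

\begin{lemma}\label{lem:h}
Let $\alpha$ be as in Definition \ref{def:tm}. There is $h:R^\I\to Y$ that equals $f_\alpha$ on agreements, is interior on disagreements, and satisfies
\[
V_i(h(r_i,\cdot),\psi_i^t)\le U_i(t),\quad\text{with equality if and only if } r_i\in\alpha_i(t).
\]
In particular, $h(*,\cdot)\in D_i$.
\end{lemma}

\noindent\textbf{Proof.} Set $h=f_\alpha$ on agreements. This gives equality when $r_i\in\alpha_i(t)$. If $r_i\notin\alpha_i(t)$, then $G_i(r_i,\psi_i^t)<U_i(t)$. Otherwise, by (\ref{eq:b2}), adding $r_i$ to $\alpha_i(t)$ would give a self-sustaining deception. So on each such line, taken alone, we can choose lotteries at the disagreements that make the inequality strict.

Let $|\I|\ge3$. If $(r_i,[\theta])=(r_j,[\theta'])$ with $i\ne j$, a third agent's report shows that $\theta=\theta'$. Then everyone reports $\theta$, which is an agreement. Hence a disagreement lies on at most one line, and the choices do not conflict. If $|\I|=2$, use $e$ on $\Theta^2$, and use the choices above only on the lines with $r_i=*$. These lines are disjoint from each other and from $\Theta^2$. In both cases, define $h$ arbitrarily elsewhere.

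By (\ref{eq:int}), each line with a strict inequality has an $\varepsilon\in(0,1]$ such that the inequality survives when each of its lotteries is mixed with $\bar y$ with weight at most $\varepsilon$. Each disagreement lies on at most two lines. Mix its lottery with $\bar y$, using the smallest of their weights, or weight 1 if it lies on none.\done

\medskip
The next lemma is obvious for finite $\I$. For infinite $\I$, it uses the Gabay--O'Connor device from hat puzzles \cite{ht}.

\begin{lemma}\label{lem:win}
To each nonzero $k\in\{0,1,2,\dots\}^\I$ one can assign a winner $w$ with $k_w>0$, so that for all $i$ and $k_{-i}$, agent $i$ wins whenever $k_i$ is large enough.
\end{lemma}

\noindent\textbf{Proof.} Well-order $\I$. Call two profiles equivalent if they differ in finitely many coordinates, and let $\hat k$ be a fixed representative of the class of $k$. If the finite set $\{j:k_j>\hat k_j\}$ is nonempty, the winner is its first member with the largest $k_j$. Otherwise the winner is the first $j$ with $k_j>0$. Changing $k_i$ does not change $\hat k$, and the claim follows.\done

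\subsection{Proof: the ``if'' part of Theorem \ref{th:main}}\label{app:if}

Fix $\alpha$ as in Definition \ref{def:tm} and $h$ as in Lemma \ref{lem:h}. Let $Y^0$ be a countable dense subset of $Y$. If $\I$ is finite and $\Theta$ is countable, then $D_i$ is separable in the product topology, and we let $D_i^0$ be a countable dense subset. Otherwise let $D_i^0=D_i$.

Put $M_i=\Theta\cup K$, where $K$ is an infinite set of \emph{challenges} disjoint from $\Theta$. Each challenge of $i$ is a code word for a triple $(k,y,\phi)$. Here $k\ge1$ is an integer, $y\in D_i^0$, and $\phi$ maps a finite subset of $M_{-i}$ into $Y^0$.

We choose $K$ first and the decoding afterwards, so that every triple has a code word. If $\I$ is finite and $\Theta$ is countable, take $K$ countable; there are then countably many triples. Otherwise, take an infinite cardinal $\nu$ that is at least $|\I|$, $|\Theta|$ and every $|D_i|$, and let $|K|=2^\nu$. Then $|M_{-i}|\le(2^\nu)^\nu=|K|$, so there are at most $|K|$ triples. In both cases, fix for each $i$ a surjection from $K$ onto the triples.

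Define reports by $\rho(m_i)=m_i$ on $\Theta$ and $\rho(m_i)=*$ on $K$. Messages in $\Theta$ carry the integer $0$. Given $m$, let $r=\rho(m)$.

\begin{quote}
\textbf{Rule 1 (agreement).} If $r$ is an agreement, then $g(m)=f_\alpha(r)$.

\textbf{Rule 2 (disagreement, no challenge).} If $r\in\Theta^\I$ is a disagreement, then $g(m)=h(r)$.

\textbf{Rule 3 (disagreement, some challenge).} Otherwise, let $w$ be the winner given by Lemma \ref{lem:win}, with triple $(k,y,\phi)$. Let $\hat y=\phi(m_{-w})$ if $m_{-w}$ contains a challenge and lies in the domain of $\phi$. Let $\hat y=y(r_{-w})$ otherwise. Then
\[
g(m)=\tfrac{k}{k+1}\,\hat y+\tfrac1{k+1}\,h(r).
\]
\end{quote}
Under Rules 2 and 3 the outcome is interior. We proceed in four steps.

\medskip\noindent\textbf{Step 1: $V_i(g(m_i,\cdot),\psi_i^t)\le U_i(t)$, with equality if and only if $\rho(m_i)\in\alpha_i(t)$.}

For $m_i\in\Theta$, this is Lemma \ref{lem:h}. Against $[\theta]$, a challenge $(k,y,\phi)$ yields
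\[
\tfrac{k}{k+1}\,y([\theta])+\tfrac1{k+1}\,h(*,[\theta]).
\]
By (\ref{eq:b1}), this formula is also valid under Rule 1. Now apply (\ref{eq:b2}) and Lemma \ref{lem:h}.

\medskip
Call $x:M_{-i}\to Y$ \emph{admissible} if it meets two conditions. First, $x(m_{-i})=f_\alpha(*,\rho(m_{-i}))$ whenever $(*,\rho(m_{-i}))$ is an agreement. Second, $V_i(x,\psi_i^t)\le U_i(t)$ for all $t\in T_i$. By Rule 1 and Step 1, every $g(m_i,\cdot)$ is admissible. So is $y\circ\rho$ for every $y\in D_i$.

\medskip\noindent\textbf{Step 2: if $x$ is admissible, then $\sup_{m_i}V_i(g(m_i,\cdot),\lambda)\ge V_i(x,\lambda)$ for every conjecture $\lambda$.}

By (\ref{eq:int}), it suffices to approximate $x$ on an arbitrary finite set $F\subset M_{-i}$. Let $y$ equal $x$ on $\Theta^{\I\setminus\{i\}}$, and let it equal $h(*,\cdot)$ at all other report profiles. Then $y\in D_i$. Choose $y'\in D_i^0$ close to $y$ at the profiles of $F$ that contain no challenge. Choose $\phi$ defined, and close to $x$, on the rest of $F$. For large $k$, the challenge $(k,y',\phi)$ wins against all of $F$. Its outcome against $m_{-i}\in F$ equals $x(m_{-i})$ under Rule 1, and is as close to $x(m_{-i})$ as we wish under Rule 3.

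\medskip\noindent\textbf{Step 3: if $m_i$ is a best reply to $\lambda$ and $\rho(m_i,m_{-i})$ is a disagreement, then $v^\lambda_{m_{-i}}$ is constant.}

Suppose not. By (\ref{eq:interior}), some $z$ has $v^\lambda_{m_{-i}}(z)>v^\lambda_{m_{-i}}(g(m_i,m_{-i}))$. Let $x$ equal $g(m_i,\cdot)$, except that
\[
x(m_{-i})=(1-\varepsilon)\,g(m_i,m_{-i})+\varepsilon z .
\]
We check that $x$ is admissible for small $\varepsilon>0$. The first condition is unaffected, because $(*,\rho(m_{-i}))$ is not an agreement. The second is affected only if $m_{-i}=[\theta]$ for some $\theta$, and then only for the type $t_i(\theta)$. In that case $\rho(m_i)\notin\alpha_i(\theta)$, since we have a disagreement. So this type's inequality is slack by Step 1.

Thus $x$ is admissible and $V_i(x,\lambda)>V_i(g(m_i,\cdot),\lambda)$. By Step 2, $m_i$ is not a best reply.

\medskip\noindent\textbf{Step 4: the deception $\beta_i(t)=\rho(S_i^\M(t))$ is self-sustaining.}

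Let $m_i\in S^\M_i(t)$ be a best reply to a conjecture $\lambda$ over $S^\M$. Let $\psi$ be the image of $\lambda$ under $\rho$. This is a conjecture over $\beta$, and $v^\psi_{r_{-i}}$ is the sum of the $v^\lambda_{m_{-i}}$ with $\rho(m_{-i})=r_{-i}$. If $(\rho(m_i),r_{-i})$ is an agreement, all these profiles give the agreed outcome. If it is a disagreement, all the summands are constant by Step 3. Together with Step 2, this gives
\[
G_i(\rho(m_i),\psi)=V_i(g(m_i,\cdot),\lambda)\ge V_i(y\circ\rho,\lambda)=V_i(y,\psi)\qquad\text{for all } y\in D_i .
\]

\medskip
By Step 1, the family $\rho^{-1}(\alpha_i(t))$ has the best-reply property. By Step 4 and part 1 of Definition \ref{def:tm}, it contains $S^\M$. Hence $S^\M_i(t)=\rho^{-1}(\alpha_i(t))$, and Rule 1 gives $g[S^\M(\theta)]=\{f(\theta)\}$.\done

\subsection{Proof of Theorem \ref{th:complete}}\label{app:complete}

\noindent\textbf{A pointwise test.} Let information be complete and let $\alpha$ be a consistent tolerance. Then $D_i=\prod_{r_{-i}}O_i(r_{-i})$, where $O_i(r_{-i})\subset Y$ is defined by two requirements. The lottery must equal $f_\alpha(*,r_{-i})$ if $(*,r_{-i})$ is an agreement, and it must lie in $L_i(\theta)$ if $r_{-i}=[\theta]$.

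Suppose $D_i\neq\varnothing$. A plan can then be chosen separately at each $r_{-i}$. So $r_i$ is unblocked at $\theta'$ over $\beta$ if and only if some $r_{-i}\in\beta_{-i}(\theta')$ satisfies
\begin{equation}\label{eq:point}
\sup_{y\in O_i(r_{-i})}u_i(y,\theta')\le
\begin{cases}
u_i(f_\alpha(r),\theta')&\text{if $r=(r_i,r_{-i})$ is an agreement,}\\
\inf_z u_i(z,\theta')&\text{otherwise.}
\end{cases}
\end{equation}

\medskip\noindent\textbf{The ``if'' part.} We may assume that $f$ is not constant. Then (X1) with $E=\Theta$ gives an agent $i_0\in\I^\Theta$. Let $\alpha_i(\theta)=\PP(\theta)$ if $i\in\I^{\PP(\theta)}$, and $\alpha_i(\theta)=R$ otherwise. In an agreement, the report of $i_0$ determines the cell, so $\alpha$ is consistent. If $(*,[\theta])$ is an agreement, then $i_0$ reports $\theta$ and the outcome is $f(\theta)\in L_i(\theta)$. Hence $D_i\ne\varnothing$.

Let $\beta=\Gamma(\alpha)$ and fix $\theta'$. The set
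\[
E=\{\theta:\alpha(\theta)\cap\beta(\theta')\ne\varnothing\}
\]
is a union of cells, and it contains $\theta'$.

Take $i\in\I^{\theta'}$ and $r_i\in\beta_i(\theta')$, and let $r_{-i}$ be as in (\ref{eq:point}). Suppose that $r$ is a disagreement. Then $O_i(r_{-i})$ is either $Y$ or a set $L_i(\theta)$ with $\alpha_i(\theta)\neq R$, and in the latter case $i\in\I^\theta$. Either way it contains an interior lottery. Since $u_i(\cdot,\theta')$ is nonconstant, (\ref{eq:interior}) contradicts (\ref{eq:point}). Therefore
\begin{equation}\label{eq:agree}
r\in\alpha(\theta)\quad\text{and}\quad O_i(r_{-i})\cap W_i(\theta,\theta')=\varnothing\qquad\text{for some }\theta\in E .
\end{equation}

Now let $C\subset E$ be a cell and let $i\in\I^E$. We show that $L_i(\hat\theta)\cap W_i(\hat\theta,\theta')=\varnothing$ for some $\hat\theta\in C$. By the definition of $E$, there is $r_i\in\beta_i(\theta')\cap C$. Apply (\ref{eq:agree}) to it. Since $i\in\I^E$, we have $\theta\in C$. The profile $(*,r_{-i})$ is not an agreement, because its cell would also be $C$, where $*$ is not tolerated from $i$. So $O_i(r_{-i})$ is $L_i(\theta'')$ if $r_{-i}=[\theta'']$, and is $Y$ otherwise. There are three cases.
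\begin{itemize}
\item If $r_{-i}$ is not unanimous, any $\hat\theta\in C$ works.
\item If $r_{-i}=[\theta'']$ with $\theta''\in C$, take $\hat\theta=\theta''$.
\item If $r_{-i}=[\theta'']$ with $\theta''\notin C$, then $\I^C=\{i\}$. By (X2) and (\ref{eq:agree}), $C=\PP(\theta')$. Take $\hat\theta=\theta'$.
\end{itemize}
By (X1), $E=\PP(\theta')$. For $i\in\I^{\PP(\theta')}$, (\ref{eq:agree}) now gives $\beta_i(\theta')\subset\PP(\theta')$. Thus $\beta=\alpha$, and Theorem \ref{th:main} applies.

\medskip\noindent\textbf{The ``only if'' part.} Xiong's necessity arguments do not use finiteness, and we include them for completeness. With the notation of Section \ref{sec:onlyif}, put $\theta$ and $\theta'$ in the same cell when $S(\theta)=S(\theta')$. Two facts follow from (\ref{eq:anchor}). First, $i\notin\I^\theta$ implies $S_i(\theta)=M_i$. Second, $S(\theta)\subset S(\theta')$ implies equality, because every message in $S_i(\theta')$ then yields $f(\theta)$ against $\sigma_i(\theta)$.

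Suppose that the conclusion of (X1) fails for a nonempty union of cells $E$. We claim that the sets $\bigcup_{\theta\in E}S_i(\theta)$ have the best-reply property at $\theta'$. If $i\notin\I^E$, then $S_i(\theta)=M_i$ for some $\theta\in E$, and all his messages yield $f(\theta)$ against $\sigma_i(\theta)$. If $i\in\I^E$, each cell in $E$ contains a $\theta$ with $L_i^\circ(\theta)\cap W_i(\theta,\theta')=\varnothing$. Against $\sigma_i(\theta)$, messages in $S_i(\theta)$ yield $f(\theta)$, and all others yield lotteries in $L_i^\circ(\theta)$. This proves the claim. The second fact then gives $E=\PP(\theta')$.

For (X2), let $\I^{\PP(\theta)}=\{i\}$, so that $S(\theta)=S_i(\theta)\times M_{-i}$. Suppose that $L_i(\theta'')\cap W_i(\theta,\theta')=\varnothing$. Then at $\theta'$, all of $S_i(\theta)$ are best replies to $\sigma_i(\theta'')$. The other agents cannot change the outcome against $S_i(\theta)$. So $S(\theta)\subset S(\theta')$, and $\PP(\theta)=\PP(\theta')$.\done

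\subsection{Proof of Proposition \ref{pr:product}}\label{app:product}

Let $J$ be the set of agents who have two inequivalent types. Put $\alpha_i(t)=\{\theta:\theta_i\sim t\}$ for $i\in J$, and $\alpha_i(t)=R$ otherwise. Changing one coordinate at a time shows that $\alpha$ is consistent.

Let $\beta=\Gamma(\alpha)$ and $\gamma_i(t)=\{\theta_i:\theta\in\beta_i(t)\cap\Theta\}$. By Lemma \ref{lem:gamma}, $*\in\beta_i(t)$ implies $\gamma_i(t)=T_i$. Suppose that $\beta\ne\alpha$. Then $\gamma$ has a lie, and we take $(i,t,s)$ as in weak IRM. Note that $i\in J$. Pick $r_i\in\beta_i(t)\cap\Theta$ with $i$th coordinate $s$, and pick $\psi$ as in (\ref{eq:unb}).

Choose a map $\kappa:R^{\I\setminus\{i\}}\to\Theta$ with $\kappa([\theta])=\theta$, such that $\kappa(r_{-i})$ and $r_j$ have the same $j$th coordinate whenever $r_j\in\Theta$. The image $\mu$ of $\psi$ under $\kappa$ meets the requirements in weak IRM. Let $f'$ be the corresponding map, and put $y=f'\circ\kappa$. Condition (\ref{eq:b1}) is void because $i\in J$, and (\ref{eq:b2}) is (\ref{eq:k1}). So $y\in D_i$. Every agreement $(r_i,r_{-i})$ has outcome $f(s,\kappa(r_{-i})_{-i})$. Hence (\ref{eq:k2}) gives $V_i(y,\psi)>G_i(r_i,\psi)$, a contradiction.

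This proves part 1 of Definition \ref{def:tm}. For part 2, all profiles in $\Theta^2$ are agreements, so take $e=f_\alpha$. Then (\ref{eq:two}) says that $G_i(r_i,\psi_i^t)<U_i(t)$ for $r_i\in\Theta\setminus\alpha_i(t)$. This follows from part 1, as at the start of the proof of Lemma \ref{lem:h}.\done

\subsection{Proof of Theorem \ref{th:check}}\label{app:check}

\noindent\textbf{The least tolerance.} A tolerance contained in a consistent one is consistent. So it suffices to show that $\alpha$ satisfies Definition \ref{def:tm} exactly when it is a consistent fixed point of $\Phi$. The only point to prove is that, when $|\I|=2$, a consistent fixed point satisfies part 2.

A weak punishment exists. Otherwise every $\alpha_i(t)$ would contain $\Theta$, so $f$ would be constant and would itself provide one. For each line $\ell=(i,t,r_i)$ with $r_i\in\Theta$, choose a weak punishment $e_\ell$ whose inequality on $\ell$ is strict if $r_i\notin\alpha_i(t)$.

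Join two lines when they share a profile. Each line is countable and each profile lies on at most two lines, so the connected components are countable. On the profiles of a component, let $e$ be an average of its $e_\ell$ with strictly positive weights. Elsewhere, let $e$ equal a fixed weak punishment. Then $e$ satisfies part 2.

\medskip\noindent\textbf{Part (a).} There are polynomially many triples $(i,t,r_i)$, so polynomially many iterations of $\Phi$ reach $\alpha^*$. Consistency is checked on pairs of states, and the extra term for two agents is found by linear programming. To compute $\Gamma(\alpha)$, start from all reports and repeatedly delete those that are not unblocked. It remains to test (\ref{eq:unb}).

If $D_i$ is empty, the test is trivial. Otherwise, linear programming duality expresses $\max_{y\in D_i}V_i(y,\psi)\le\xi$ as a linear system in $\psi$, $\xi$ and dual variables. Since $G_i(r_i,\cdot)$ is a sum of minima of linear functions, $G_i(r_i,\psi)\ge\xi$ is also a linear system, with one auxiliary variable for each $r_{-i}$. For fixed $|\I|$, the combined system has polynomial size.

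Under complete information, emptiness of $D_i$ and condition (\ref{eq:point}) at unanimous profiles are checked by enumeration. Beyond these, (\ref{eq:point}) can be met in exactly two further ways. One is that $u_i(\cdot,\theta')$ is constant. The other is that, for some $\theta$, the following three conditions hold: $r_i\in\alpha_i(\theta)$; $\alpha_j(\theta)\cap\beta_j(\theta')\ne\varnothing$ for all $j\ne i$; and either $\alpha_i(\theta)=R$ or $f(\theta)$ maximizes $u_i(\cdot,\theta')$. All of this takes polynomial time.

\medskip\noindent\textbf{Part (b): membership.} By (a), we may assume $|\I|\ge3$. Non-implementability is certified by a polynomially long chain of tolerances from $\alpha^0$ to an inconsistent one, each self-sustaining with respect to its predecessor.

The conjectures involved can be given small supports. Each non-unanimous $r_{-i}$ contributes a separate term to $G_i(r_i,\psi)-\max_yV_i(y,\psi)$, and this term is positively homogeneous in the vector $\psi(\cdot,r_{-i})$. By Carath\'eodory's theorem for cones, we can rescale these vectors so that at most $|\Theta|+1$ are nonzero, while keeping both their sum and their total contribution. The certificate lists these profiles. Restricted to them and the unanimous profiles, the linear systems above have polynomial size.

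\medskip\noindent\textbf{Part (b): hardness.} Take a 3-SAT formula in variables $x_1,\dots,x_p$, where each clause $c$ has three distinct literals $\ell$. We build an SCF that is implementable if and only if the formula is unsatisfiable.

Let $\Omega$ consist of a state $\omega_0$, a state $\omega_c$ for each clause, and a state $\omega_{c\ell}$ for each $\ell\in c$. The remaining states are $\zeta$ and one state $\eta_\ell$ for each of the $2p$ literals. The outcomes are $a$, $z_\ell$, $z_c^+$ and $z_c^-$. Put $d_c=\one_{z_c^+}-\one_{z_c^-}$. Let $f(\eta_\ell)=z_\ell$, and let $f=a$ elsewhere. A type is \emph{$\ell$-confident} if it is certain of $\eta_\ell$ and has utility $\one_{z_\ell}$. It is \emph{indifferent} if it has zero utility, and its belief is then arbitrary. There are $p+2$ agents.
\begin{itemize}
\item Agent $0$ has the $\ell$-confident types $\{\eta_\ell\}$ and the type $t^0=\Omega\cup\{\zeta\}$. At $\omega_0$, $\omega_c$, $\omega_{c\ell}$ and $\zeta$, type $t^0$ has probabilities proportional to $1$, $2$, $1$ and $0$, and utilities $-\sum_cd_c$, $-d_c$, $d_c$ and $0$.
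\item Agent $j\in\{1,\dots,p\}$ has an $\ell$-confident type $t_\ell$ for each $\ell\in\{x_j,\neg x_j\}$. It consists of $\eta_\ell$, all states $\omega_{c\ell}$, and also $\zeta$ if $\ell=x_1$. The other states form an indifferent type.
\item Agent $p+1$ has the indifferent type $\Omega$ and the $x_1$-confident type $\Theta\setminus\Omega$.
\end{itemize}

Suppose that the formula is satisfiable and that $\M$ implements $f$. All messages are rationalizable for an indifferent type. Fix a satisfying assignment. Form a profile $m_{-0}$ in which each $j\le p$ sends a message rationalizable for the type of his true literal. Let $t^0$ conjecture $m_{-0}$ at $\omega_0$ and, for each clause, at one state $\omega_{c\ell}$ with $\ell$ true. For each of the other two states $\omega_{c\ell}$, pick a profile rationalizable there. Let him conjecture it at that state and on half of the probability of $\omega_c$.

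Under this conjecture $\lambda$, all the functions $v^\lambda$ vanish, so $S_0^\M(t^0)=M_0$. Only agent 0 distinguishes $\zeta$ from $\eta_{x_1}$. Hence $S^\M(\eta_{x_1})\subset S^\M(\zeta)$, although $f$ differs at these states. This is a contradiction.

Now suppose that the formula is unsatisfiable. Let $\alpha_i(t)=R$ for indifferent types, and $\alpha_i(t)=t$ otherwise. Agent 0's report determines the outcome of an agreement, so $\alpha$ is consistent. Let $\beta=\Gamma(\alpha)$.

For agent 0's type $\{\eta_\ell\}$, any report other than $\eta_\ell$ guarantees $0$, while the constant blocking plan $z_\ell$ gives $1$. So $\beta_0(\eta_\ell)=\{\eta_\ell\}$. An $\ell$-confident type of another agent $j$ therefore expects $r_0=\eta_\ell$. His untolerated reports guarantee $0$, while the blocking plan $r_{-j}\mapsto f(r_0)$, with $f(*)=a$, gives $1$. Thus $\beta$ and $\alpha$ can differ only at $t^0$.

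Suppose that some $r_0\notin t^0$ satisfies (\ref{eq:unb}) for a conjecture $\psi$ of $t^0$ over $\beta$. Every agreement $(r_0,r_{-0})$ has $r_{p+1}\notin\Omega$. So we get a blocking plan $y$ by maximizing $v^\psi_{r_{-0}}$ at these profiles and choosing $a$ elsewhere. Each $v^\psi_{r_{-0}}$ is a linear combination of the $d_c$. It vanishes on $f(\Theta)$, and it takes both signs unless it is zero. Hence
\[
G_0(r_0,\psi)\le0\le V_0(y,\psi),
\]
and (\ref{eq:unb}) forces every $v^\psi_{r_{-0}}$ to be zero.

Take $r_{-0}$ with $\psi(\omega_0,r_{-0})>0$. For each clause $c$, the coefficient of $d_c$ can vanish only if $\psi(\omega_{c\ell},r_{-0})>0$ for some $\ell\in c$. The agent $j$ who owns $\ell$ then reports $r_j\in t_\ell$. Since $t_{x_j}$ and $t_{\neg x_j}$ are disjoint, these literals are compatible, and they satisfy the formula. This contradiction shows that $\beta=\alpha$. By Theorem \ref{th:main}, $f$ is implementable.\done

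\end{document}
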